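\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathbf{e}}
\newcommand{\Veff}{V_{\mathrm{eff}}}

\title{The invariant Szeg\H{o} kernel from one peak section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

This paper gives an elementary proof of Paoletti's asymptotic
expansion for the invariant Szeg\H{o} kernel along the zero locus of
a moment map \cite{p2}. The only analytic theorem it uses is
H\"{o}rmander's $L^2$ estimate. No asymptotics of Szeg\H{o} or Bergman
kernels are assumed, on or off the diagonal.

Consider a complex projective manifold $(M,J)$ of dimension $n$ and an
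ample Hermitian line bundle $(L,h)$ whose curvature is $-2\pi i\Omega$,
with $\Omega$ a K\"{a}hler form. We give $M$ the Riemannian metric
$\langle\cdot,\cdot\rangle=\Omega(\cdot,J\cdot)$ and the volume form
$dV_M=\Omega^n/n!$. For sections of $L^{\otimes k}$, we write
$|\cdot|$ for the pointwise norm, and $(\cdot,\cdot)$ and $\|\cdot\|$
for the $L^2$ product and norm. Let a compact connected Lie group $G$,
of dimension $g$ and with Lie algebra $\fg$, act holomorphically on
$L\to M$ preserving $h$, and let $\Phi:M\to\fg^*$ be the moment map of
this linearization. We assume that $M'=\Phi^{-1}(0)$ is nonempty.

If $\{s_j\}$ is an orthonormal basis of the space
$H_k^G=H^0(M,L^{\otimes k})^G$ of invariant holomorphic sections, the
diagonal of the invariant Szeg\H{o} kernel of level $k$ is
$$B_k(p)=\sum_j|s_j(p)|^2 .$$
When $G$ is trivial, $B_k$ has the expansion of Tian, Catlin and
Zelditch \cite{t,c,z}, with leading term $k^n$. In general, Paoletti
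showed in \cite{p1} that $B_k$ has an expansion on $M'$, and in
\cite{p2} that its leading coefficient is governed by the effective
potential $\Veff(p)$, the Riemannian volume of the orbit $G\cdot p$.
It follows that the Guillemin--Sternberg isomorphism \cite{gs} cannot
be asymptotically conformal unless $\Veff$ is constant on $M'$. The
statement we shall prove is Theorem 1 of \cite{p2}.

\begin{thm}\label{thm:main}
Assume that $0$ is a regular value of $\Phi$ and that the action of
$G$ on $M'$ is free. Then there are smooth $G$-invariant functions
$a_l$ on $M'$ such that, for every $m\ge0$ and uniformly in $p\in M'$,
\begin{equation}\label{eqn:main}
B_k(p)=\frac{2^{g/2}}{\Veff(p)}\,k^{n-g/2}
+\sum_{l=1}^{m}a_l(p)\,k^{n-g/2-l}+O\big(k^{n-g/2-m-1}\big).
\end{equation}
\end{thm}

The numerical constant needs a comment, since the leading coefficient
is printed in \cite{p2} as $1/\Veff$. That is what (\ref{eqn:main})
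becomes if orbits are measured in the metric
$\frac12\Omega(\cdot,J\cdot)$. Using $\Omega^n$ as the volume form, as
in the introduction of \cite{p2}, would divide every term by $n!$. With
our conventions the factor $2^{g/2}$ must be there: this was pointed
out by Ma and Zhang \cite{mz}, and the factor also appears in
\cite{p3}. For example, let $S^1$ rotate $\mathbb{P}^1$ and take
$L=T\mathbb{P}^1=\mathcal{O}(2)$. Then $M'$ is the equator, of length
$\sqrt{2\pi}$, the space $H_k^G$ is spanned by $(z_0z_1)^k$, and on
$M'$ we have $B_k=(k+\frac12)\binom{2k}{k}4^{-k}\sim\sqrt{k/\pi}$.

Our argument applies equally to the isotypical component
$H^0(M,L^{\otimes k})_\omega$ of an irreducible representation
$V_\omega$ of $G$, and so gives Corollary 1 of \cite{p2}.

\begin{cor}\label{cor:isotype}
Under the same assumptions, let $\{s_j\}$ be an orthonormal basis of
$H^0(M,L^{\otimes k})_\omega$. Then $\sum_j|s_j(p)|^2$ has a uniform
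expansion on $M'$ of the form (\ref{eqn:main}), with leading
coefficient $2^{g/2}\dim(V_\omega)^2/\Veff(p)$.
\end{cor}

We regard $B_k(p)$ as the squared norm of one linear functional on
$H_k^G$, evaluation at $p$. It is then enough to represent that
functional approximately, and the proof comes down to the following
fact, made precise in Proposition \ref{prop:key}.

\bigskip
\noindent Main step: \textit{Near an orbit, and at the scale
$k^{-1/2}$, invariant sections are holomorphic functions of $n-g$
variables with an almost Gaussian weight. To any prescribed order,
evaluation at the origin is represented by a polynomial, given by a
finite geometric series.}
\bigskip

The proof in \cite{p2} follows the symbol of the Szeg\H{o} kernel
through restriction and push-forward in the calculus of \cite{bg}.
The main proof in \cite{mz} uses analytic localization for Dirac
operators. The shortest earlier route that we know is to average the
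Szeg\H{o} kernel of $M$ over $G$ and apply stationary phase
\cite{mz,p3}; see \cite{ga} for a recent use. It presupposes the
off-diagonal expansion \cite{dlm} or the parametrix \cite{bs}, and
most of the work lies in those theorems. The proof below needs neither
that input nor the stationary phase argument that follows it. The
earlier methods do give more than Theorem \ref{thm:main}, namely
off-diagonal asymptotics and Toeplitz symbols, which we do not treat.

Several ideas are borrowed. Peak sections cut off at distance
$\log k/\sqrt k$ are due to Tian \cite{t}, and the passage from a local
reproducing formula to a global one follows Berman, Berndtsson and
Sj\"{o}strand \cite{bbs}. The closest work is that of Hezari, Kelleher,
Seto and Xu \cite{hksx}, who treat the case of trivial $G$ by
polynomial perturbation of the Bargmann--Fock kernel. In the same case,
Liu and Lu \cite{ll} invert a Gram matrix of peak sections by a
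geometric series. The concentration of invariant sections on $M'$ along
the complexified orbits goes back to \cite{gs}, and was used to compare
norms in \cite{r,hk,bgw}. What we add is to carry out the perturbation
directly among invariant sections, and for a single functional instead
of a two-point kernel. The Gaussian is then centred at the point of
evaluation, so rotational symmetry replaces the combinatorial
identities and repeated integrations by parts of \cite{hksx}, and the
peak section has to be controlled only in $L^2$.

\section{K\"{a}hler and Gaussian preliminaries.}

Write $\xi_M$ for the vector field generated by $\xi\in\fg$. We shall
use three standard facts. For the first two see \cite{gs}, or
\cite[\S2]{bgw}.

\begin{description}
\item[(a)] The action on $L\to M$ extends to a holomorphic action of
the complexification $\tilde G$, in which $i\xi$ generates $J\xi_M$.
Every $G$-invariant holomorphic section on $M$ is $\tilde G$-invariant.
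The map $(a,\xi)\mapsto a\exp(i\xi)$ is a diffeomorphism
$G\times\fg\to\tilde G$.

\item[(b)] If $\Phi(p)=0$, the orbit $G\cdot p$ is isotropic, and by
Kostant's formula $\nabla_{\xi_M}\fe$ vanishes at $p$ for every
$\xi\in\fg$ and every $G$-invariant section $\fe$ of $L$ defined near
the orbit. Here $\nabla$ is the Chern connection.

\item[(c)] Let $\Pi_k$ be the orthogonal projection onto
$H^0(M,L^{\otimes k})$. There is a constant $C$ such that, for all
large $k$ and all smooth sections $\tau$ of $L^{\otimes k}$,
$$\|\tau-\Pi_k\tau\|\le C\,k^{-1/2}\,\|\bar\partial\tau\| .$$
This is H\"{o}rmander's estimate \cite{h}; see
\cite[Proposition 1.1]{t} for the form used here.
\end{description}

Our model space is $E=\C^{n-g}\times\R^g$, of real dimension $2n-g$,
with points $x=(z,y)$ and probability measure
$d\gamma=e^{-\pi|x|^2}dx$. Put $D_R=\{x\in E:|x|\le R\}$ and
$D_\infty=E$. A \textit{polynomial on $E$} is a polynomial in
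$z,\bar z,y$. The rotations $(z,y)\mapsto(e^{i\theta}z,y)$ preserve
$\gamma$ and $D_R$. Hence, for a polynomial $w$ on $E$,
\begin{equation}\label{eqn:orth}
\int_{D_R}z^\alpha\,\overline w\,d\gamma=0
\qquad\text{if }|\alpha|>\deg w,\quad 0<R\le\infty .
\end{equation}
Let $P$ be the orthogonal projection of $L^2(E,\gamma)$ onto the
closure of $\C[z]$. It commutes with the substitution $x\mapsto-x$.
By (\ref{eqn:orth}), $P$ maps polynomials on $E$ into $\C[z]$, and
$\int_Ef\,d\gamma=f(0)$ for $f\in\C[z]$.

\begin{lem}\label{lem:gauss}
Let $w$ be a polynomial on $E$, let $1\le R<\infty$, and let $f(z)$ be
holomorphic near $\{|z|\le R\}$. Then
$$\Big|\int_{D_R}f\,\overline w\,d\gamma-f(0)\Big|\le
C\,\Big(e^{-R^2}+\|Pw-1\|_{L^2(E,\gamma)}\Big)\,
\|f\|_{L^2(D_R,\gamma)},$$
where $C$ depends only on bounds for the degree and the coefficients
of $w$.
\end{lem}

\begin{proof}
Let $f_*$ be the Taylor polynomial of $f$ at $0$ of order $\deg w$.
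By (\ref{eqn:orth}), $f-f_*$ is orthogonal to $w$ on $D_R$ and to
$f_*$ on $D_1$. The second property gives
$\|f_*\|_{L^2(D_1,\gamma)}\le\|f\|_{L^2(D_R,\gamma)}$. Since $f_*$ lies
in a fixed finite dimensional space, its coefficients are therefore
$O(\|f\|_{L^2(D_R,\gamma)})$. The first property gives
$$\int_{D_R}f\,\overline w\,d\gamma-f(0)
=\int_Ef_*\,\overline{(Pw-1)}\,d\gamma
-\int_{E\setminus D_R}f_*\,\overline w\,d\gamma .$$
Apply Cauchy--Schwarz to the first integral on the right. In the
second, use $e^{-\pi|x|^2}\le e^{-R^2}e^{-(\pi-1)|x|^2}$.
\end{proof}

\section{The geometry near an orbit.}

\begin{lem}\label{lem:tube}
Let $p\in M'$. There are an invariant neighbourhood $U$ of $G\cdot p$,
an equivariant diffeomorphism $\Psi:G\times\{x\in E:|x|<r\}\to U$ with
$\Psi(1,0)=p$, and an invariant holomorphic frame $\fe$ of $L$ on $U$,
with the following properties. We view $x=(z,y)$ as an invariant
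function on $U$.
\begin{description}
\item[i)] The function $z$ is holomorphic, and on $U$ every
$s\in H_k^G$ equals $f(z)\,\fe^{\otimes k}$ for some $f$ holomorphic
on $\{|z|<r\}$.
\item[ii)] $|\fe|^2=e^{-\varphi(x)}$, where
$\varphi(x)=\pi|x|^2+O(|x|^3)$.
\item[iii)] $\Psi^*dV_M=v(x)\,da\,dx$, where $da$ is the Haar
probability measure, $v$ is smooth and positive, and
$v(0)=2^{-g/2}\,\Veff(p)$.
\end{description}
For $p$ near a given $p_0\in M'$, one can keep $r$ fixed and choose
$\Psi$, $\varphi$ and $v$ to depend smoothly on $p$.
\end{lem}

\begin{proof}
The space $O_p=T_p(G\cdot p)$ is isotropic of dimension $g$. So there
is an orthogonal splitting
$$T_pM=O_p\oplus JO_p\oplus Q_p,$$
with $Q_p$ complex of dimension $n-g$. Choose a holomorphic map
$\sigma$ from a neighbourhood of $0\in\C^{n-g}$ to $M$, with
$\sigma(0)=p$ and $d_0\sigma$ an isometry onto $Q_p$. Choose a linear
isomorphism $\eta:\R^g\to\fg$ with $|\eta(y)_M(p)|^2=|y|^2/2$.

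The holomorphic map $(b,z)\mapsto b\cdot\sigma(z)$, $b\in\tilde G$, is
injective on the compact set $G\times\{0\}$ because the action is free.
Its differential is invertible there, by the splitting and by
equivariance. It is therefore biholomorphic from a neighbourhood of
$G\times\{0\}$ onto an open set, and for small $r$ we may define
$$\Psi(a,z,y)=a\exp\big(i\eta(y)\big)\cdot\sigma(z).$$
Take a holomorphic frame $\fe_0$ of $\sigma^*L$. After multiplying it
by the exponential of a holomorphic polynomial of degree at most two,
we have $-\log|\fe_0|^2=\pi|z|^2+O(|z|^3)$. Define $\fe$ on $U$ by
$\fe(b\cdot\sigma(z))=b\cdot\fe_0(z)$. Then i) follows from (a).

The invariant function $\varphi=-\log|\fe|^2$ satisfies
$\nabla\fe=-\partial\varphi\otimes\fe$ and
$i\partial\bar\partial\varphi=2\pi\Omega$. By (b), $\partial\varphi$
vanishes on $O_p$, so $d\varphi$ vanishes on $O_p\oplus JO_p$. It
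vanishes on $Q_p$ by the choice of $\fe_0$. Thus $p$ is a critical
point, as is every point of its orbit, and the Hessian $H$ of $\varphi$
at $p$ satisfies
$$H(O_p,\cdot)=0,\qquad H(X,Y)+H(JX,JY)=4\pi\langle X,Y\rangle .$$
Hence $H(X,\cdot)=4\pi\langle X,\cdot\rangle$ for
$X=J\eta(y)_M(p)$. The quadratic part of $\varphi(z,y)$ therefore has
no mixed terms, and its part in $y$ is $\frac12H(X,X)=\pi|y|^2$. This
proves ii).

The density $v$ is independent of $a$ by invariance. The Riemannian
measure of the orbit is $\Veff(p)\,da$, and $d\Psi$ at $(1,0)$ maps $E$
onto the normal space $Q_p\oplus JO_p$ with Jacobian $2^{-g/2}$. This
proves iii).

Finally, fix a holomorphic chart and a frame of $L$ near $p_0$, and
orthonormal bases of $O_p$ and $Q_p$ varying smoothly with $p$. Taking
$\sigma=\sigma_p$ affine in the chart makes all the choices smooth in
$p$. A common radius $r$ is obtained by applying the injectivity
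argument above to $(p,b,z)\mapsto(p,b\cdot\sigma_p(z))$ along
$\{p_0\}\times G\times\{0\}$.
\end{proof}

\section{Rescaling and correcting the peak section.}

Fix an integer $N\ge1$. From now on $k$ is large, and
$$t=k^{-1/2},\qquad R=\log k,\qquad
c_k^2=\frac{k^{n-g/2}}{v(0)}=\frac{2^{g/2}}{\Veff(p)}\,k^{n-g/2}.$$
Implied constants may depend on $N$, but they are uniform in $k$ and
in $p$ near $p_0$. As $M'$ is compact, this will give uniformity on
$M'$.

To a function $F$ on a ball in $E$ we associate the invariant local
section $\widehat F=c_k\,F(x/t)\,\fe^{\otimes k}$. By Lemma
\ref{lem:tube} and a change of variables, the $L^2$ product of
$\widehat F_1$ and $\widehat F_2$ over the tube
$\{|x|\le tR\}\subseteq U$ equals
$$\langle F_1,F_2\rangle_k=\int_{D_R}F_1\overline{F_2}\,\rho\,d\gamma,
\qquad
\rho(t,x)=\frac{v(tx)}{v(0)}\,
\exp\Big(\pi|x|^2-\frac{\varphi(tx)}{t^2}\Big).$$
We write $\|\cdot\|_k$ for the corresponding norm.

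\begin{lem}\label{lem:weight}
On $D_R$ we have $\frac12\le\rho\le2$ and $\rho=1-q+O(t^N)$, where
$q(t,x)$ is a real polynomial, divisible by $t$, with
$q(-t,-x)=q(t,x)$ and with coefficients smooth in $p$.
\end{lem}

\begin{proof}
In real coordinates, Taylor's formula gives
$\varphi(x)=\pi|x|^2+\sum_{|\beta|=3}x^\beta\psi_\beta(x)$ with smooth
$\psi_\beta$. Therefore
$$\rho=\frac{v(X)}{v(0)}\,\exp\Big(-\sum_{|\beta|=3}Y_\beta\,
\psi_\beta(X)\Big),\qquad X=tx,\quad Y_\beta=t\,x^\beta .$$
This is a smooth function of $(X,Y)$, equal to $1$ at the origin. Let
$1-q$ be its Taylor polynomial of order $N$ in $(X,Y)$. The arguments
$X$ and $Y_\beta$ are divisible by $t$ and unchanged under
$(t,x)\mapsto(-t,-x)$. On $D_R$ they are $O(tR^3)$, so $\rho\to1$
uniformly and the remainder is $O\big((tR^3)^{N+1}\big)=O(t^N)$.
\end{proof}

Treating $t$ as a parameter, define an operator $T$ on $\C[t,z]$ and a
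polynomial $u\in\C[t,z]$ by
\begin{equation}\label{eqn:u}
Tf=P(qf),\qquad u=1+T1+\dots+T^{N-1}1 .
\end{equation}
The operator $T$ raises the order of vanishing in $t$ and commutes
with $(t,z)\mapsto(-t,-z)$. Hence $u(t,0)$ is a polynomial in
$t^2=1/k$ with constant term $1$. The coefficients of $u$ are smooth
in $p$, and $\|u\|_k=O(1)$.

\begin{prop}\label{prop:key}
For all $f$ holomorphic near $\{|z|\le R\}$,
$$\langle f,u\rangle_k=f(0)+O\big(t^N\|f\|_k\big).$$
\end{prop}

\begin{proof}
Put $w=(1-q)u$. As a polynomial on $E$, it has bounded degree and
coefficients. By Lemma \ref{lem:weight} and Cauchy--Schwarz,
$$\langle f,u\rangle_k=\int_{D_R}f\,\overline w\,d\gamma
+O\big(t^N\|f\|_k\big).$$
The sum in (\ref{eqn:u}) telescopes: $Pw=u-Tu=1-T^N1$, and $T^N1$ is a
polynomial divisible by $t^N$. Since also $e^{-R^2}=O(t^N)$, Lemma
\ref{lem:gauss} gives the result.
\end{proof}

\section{The asymptotic expansion.}

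\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:tube} i), each $s\in H_k^G$ equals $\widehat{f_s}$
on $U$, with $f_s$ holomorphic on $\{|z|<r/t\}$. We have
$\|f_s\|_k\le\|s\|$ and $|s(p)|=c_k|f_s(0)|$. Thus
\begin{equation}\label{eqn:functional}
B_k(p)=c_k^2\,\|\ell\|^2,\qquad\text{where }\
\ell:H_k^G\to\C,\quad\ell(s)=f_s(0).
\end{equation}

Choose a smooth $\chi:E\to[0,1]$, supported in $D_1$ and equal to $1$
on $D_{1/2}$. Put $u'=\chi(x/R)\,u$. Our peak section is
$\tau=\widehat{u'}$, extended by zero to a smooth invariant section on
$M$. The integral of $|u|^2\rho\,d\gamma$ over the shell
$R/2\le|x|\le R$ is $O(e^{-R^2/4})=O(k^{-\infty})$. Moreover
$\widehat u$ is holomorphic, and the function $\chi(x/(tR))$ on $U$
has gradient $O(\sqrt k)$. So $\|u-u'\|_k$ and $\|\bar\partial\tau\|$
are $O(k^{-\infty})$, and (c) gives
\begin{equation}\label{eqn:norm}
\|\Pi_k\tau\|=\|\tau\|+O(k^{-\infty})=\|u\|_k+O(k^{-\infty}).
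\end{equation}

Since $\Pi_k$ commutes with $G$, we have $\Pi_k\tau\in H_k^G$. For
every $s\in H_k^G$, Proposition \ref{prop:key} yields
$$(s,\Pi_k\tau)=(s,\tau)=\langle f_s,u'\rangle_k
=\ell(s)+O\big(t^N\|s\|\big).$$
Hence $\|\ell\|=\|\Pi_k\tau\|+O(t^N)$. Now use (\ref{eqn:norm}), and
then Proposition \ref{prop:key} with $f=u$:
$$\|\ell\|^2=\|u\|_k^2+O(t^N)=u(t,0)+O(t^N).$$
Recall that $u(t,0)$ is a polynomial in $1/k$ with constant term $1$.
Taking $N=2m+2$ and substituting in (\ref{eqn:functional}), we obtain
(\ref{eqn:main}) uniformly near $p_0$, with smooth coefficients. The
coefficients of an asymptotic expansion are unique, so the $a_l$
depend neither on $m$ nor on the local choices. They are thus smooth
functions on all of $M'$, and they are invariant because $B_k$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isotype}]
Give $V=V_\omega$ an invariant Hermitian product. As in \cite{mz}, we
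pass to the space
$\mathrm{Hom}_G\big(V,H^0(M,L^{\otimes k})\big)$ of invariant
holomorphic sections of $L^{\otimes k}\otimes V^*$. Let $\{S_i\}$ be an
orthonormal basis of this space, and $\{v_\nu\}$ one of $V$. By Schur's
lemma the sections $\sqrt{\dim V}\,S_i(v_\nu)$ form an orthonormal
basis of $H^0(M,L^{\otimes k})_\omega$. The sum to be expanded is
therefore $\dim V\cdot\sum_i|S_i(p)|^2$.

At the point $b\cdot\sigma(z)$ of $U$, where $b=a\exp(i\eta(y))$, an
invariant holomorphic section has the value
$\fe^{\otimes k}\otimes b\cdot f(z)$, with $f$ holomorphic and
$V^*$-valued. Conversely, every such expression is holomorphic and
invariant on $U$. Its squared pointwise norm is
$e^{-k\varphi}\langle f,A(y)f\rangle$, where $A(y)=b^*b$ is a smooth
Hermitian endomorphism of $V^*$ with $A(0)=I$.

We may thus repeat the proof with $V^*$-valued functions and the
weight $\rho(t,x)A(ty)$. This weight is still a smooth function of
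$(X,Y)$, so Lemma \ref{lem:weight} holds with $q$ Hermitian, and (c)
applies to each component. In Lemma \ref{lem:gauss}, in (\ref{eqn:u})
and in what follows them, replace the constant function $1$ by a unit
vector $\epsilon\in V^*$, and $f(0)$ by $\langle f(0),\epsilon\rangle$.
The conclusion is that the $\epsilon$-components of the $S_i(p)$
contribute $c_k^2$ times an expansion in $1/k$ with constant term $1$.
Summing over an orthonormal basis of $V^*$ gives the second factor
$\dim V$.
\end{proof}

\end{document}
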